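\documentstyle[prl,aps]{revtex}

\begin{document}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\kmps}{\;{\rm km/s}}
\newcommand{\n}{{\bf n}}
\newcommand{\e}{{\bf e}}
\newcommand{\x}{{\bf x}}
\newcommand{\V}{{\bf V}}
\newcommand{\vc}{{\bf c}}
\newcommand{\ve}{v_{\rm esc}}

\title{Directional Sensitivity, the Earth's Orbit, and WIMP Detection in an Arbitrary Halo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The number of events needed to distinguish WIMP recoils from an isotropic background has so far been computed for chosen halo models. We bound it for all bound velocity distributions at once. A halo can cancel the wind due to the Sun's motion, but it cannot follow the Earth around the Sun. To leading order in the orbital speed we find the worst-case number of events exactly, for any signal to noise ratio, in terms of a Sturm--Liouville problem. Without background it is about 140. At the actual orbital speed we prove that 860 background-free events on a light target give a 95\% detection 95\% of the time for every halo, and that no test can guarantee this with fewer than 74. We also give a test that needs neither recoil energies nor the WIMP mass.
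\end{abstract}

A WIMP signal will be convincing only if it has some feature that backgrounds lack, and the direction of the nuclear recoil is the best candidate \cite{spergel}. The size of the anisotropy, however, depends on the local WIMP velocity distribution, which has never been measured. Anyone building a directional detector would like to know how many events will be enough whatever that distribution turns out to be.

Copi, Heo and Krauss \cite{chk} examined isothermal, flattened, rotating and caustic halos. They found that 25 events suffice without background, and 50 signal events at ${\rm S/N}=1$. Later work reduced the first number to about ten for standard halos and included realistic readouts \cite{mgs,review}. It has also treated dark disks \cite{disk} and the Large Magellanic Cloud \cite{lmc}, and simulations now indicate that some co-rotation is typical \cite{folsom}. Each such estimate holds for the halos put into it, even when the test statistic is nonparametric. Halo-independent methods compare or optimize rates \cite{haloindep}, or reconstruct the distribution from directional data \cite{ko}. To our knowledge, none has bounded the number of events needed to reject isotropy.

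It may seem that no bound can exist, since a halo that is isotropic in the frame of the Sun produces no steady wind. The Earth, however, moves through such a halo. The resulting aberration of the recoil pattern was studied by Bozorgnia, Gelmini and Gondolo \cite{bgg} for specific halos, as a secondary feature requiring a thousand or more events. Here we show that the orbital motion, together with the finite escape speed, guarantees a detection for every halo. We obtain the best possible guarantee to leading order in the orbital speed, and construct tests that approach it and halos that saturate it. We also give explicit bounds at the actual speed. The numbers are collected in Table I. No simulations are used.

Consider a detector with galactic velocity $\V_t=\V+v\,\e(t)$, where $\V$ is the velocity of the Sun and the unit vector $\e(t)$ rotates uniformly in the ecliptic. For numerical values we take $\ve=550\kmps$, $V=250\kmps$, $v=30\kmps$, and an angle of $60^\circ$ between $\V$ and the ecliptic. Then $55900\le V_t^2\le70900$ in $({\rm km/s})^2$. We define
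\be
L=\ve-V=300\kmps,\qquad D^2=\ve^2-V^2 .
\ee
We neglect the eccentricity of the orbit and gravitational focusing, and assume uniform exposure over whole years.

An event consists of a time $t$, a recoil direction $\n$, and a speed $w=q/2\mu$, where $q$ is the recoil momentum and $\mu$ the reduced mass. A WIMP with velocity $\x$ relative to the Sun scatters elastically with
\be
w=y+s,\qquad y=\x\cdot\n,\qquad s=-v\,\e(t)\cdot\n .
\ee
Let $g_\n$ be the distribution of $y$, which is the Radon transform of the halo. The event rate is \cite{gondolo}
\be
{dR\over dw\,d\Omega\,dt}\propto k(w)\,g_\n(w-s),\qquad k(w)=k_0(w)\,\Theta(w-a),\qquad k_0(w)=wF^2(w),
\label{rate}
\ee
where $F$ is the form factor and $a$ the threshold. We write $\langle\cdot\rangle_t$ and $\langle\cdot\rangle_n$ for uniform averages over the year and the sphere. At fixed $t$, $s$ is uniform on $[-v,v]$. At fixed $\n$, $s=r\cos\phi$ with $\phi$ uniform, where $r/v$ is the length of the projection of $\n$ on the ecliptic. We shall need
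\be
\langle s^2\rangle_n={v^2\over3},\quad \langle r^2\rangle_n={2v^2\over3},\quad
\langle s^4\rangle_n={v^4\over5},\quad \langle s^2r^2\rangle_n={4v^4\over15},\quad \langle r^4\rangle_n={8v^4\over15}.
\label{mom}
\ee

We now specify the halos. A {\it halo} is any time-independent distribution of $\x$ with $|\x+\V|\le\ve$ and a nonzero rate. It may rotate, and it may contain any number of streams. The escape speed forbids signal events with $w+\n\cdot\V_t>\ve$. Let $H(w,\n,t)$ be the indicator of this region. The forbidden fraction of the sky is
\be
U(w,t)=\langle H\rangle_n={1\over2}-{\ve-w\over2V_t},
\label{U}
\ee
truncated to the interval $[0,1]$.

A {\it background} is any distribution of events with $w>a$ in which $\n$ is uniform and independent of $(w,t)$. Its spectrum and seasonal variation are unknown. The null hypothesis is that $N$ independent events come from a background. The alternative is that each comes from a halo with probability $\eta$, and otherwise from a background. Thus ${\rm S/N}=1$ means $\eta=1/2$.

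Let $N_*$ be the smallest $N$ for which one test, possibly randomized, has both error probabilities at most $\alpha<1/2$ for all halos and backgrounds. The test may depend on $\mu$, $k$ and $\eta$. Define $z$ by $\Phi(-z)=\alpha$, where $\Phi$ is the normal distribution function. Numerical values refer to the criterion of Ref.~\cite{chk}, $\alpha=0.05$, for which $z=1.645$.

To state our results, let $\lambda$ be the lowest eigenvalue of
\be
-(k_0\psi')'=\lambda k_0\psi,\qquad \psi'(a)=0,\qquad\psi(L)=0 .
\label{sl}
\ee
For $0<\ell<\lambda$, let $\psi_\ell$ solve $-(k_0\psi_\ell')'=\ell k_0\psi_\ell$ with $\psi_\ell'(a)=0$. By Sturm's comparison theorem it has no zero on $[a,L]$. Put $p_\ell=-\psi_\ell'/\psi_\ell$ and
\be
\Lambda=\sup_{0<\ell<\lambda}\left[\eta\ell-(1-\eta)\,p_\ell(L)^2\right].
\label{Lambda}
\ee
Without background, $\Lambda=\lambda$.

{\it (I) Let $0<a<L$ and $0<\eta\le1$, and let $F^2$ be smooth, positive and log-concave. As $v\to0$ with all else fixed,}
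\be
N_*={3z^2\over\Lambda v^2}\,[1+o(1)] .
\label{main}
\ee

{\it (II) Take the numerical values above and $\eta=1$. Suppose that $a\ge60\kmps$ and that $F^2e^{\beta w^2}$ is positive and nondecreasing, where $\beta=(700\kmps)^{-2}$. Then $N_*\le860$. For $F=1$ and $a=60\kmps$, also $N_*\ge74$.}

{\it (III) Let $F=1$. One test, which uses only directions and times and does not depend on $\mu$ or on $a\ge0$, succeeds with $4000/\eta^2$ events. As $v\to0$ it needs at most $[1+o(1)]\,3z^2D^2/\eta^2v^2$ events. At $a=0$, no test based on directions and times improves this leading term by more than a factor $1+19V^2/48D^2\simeq1.10$.}

The exponential form factor of Ref.~\cite{chk} is $\exp(-4\mu^2R_0^2w^2/3)$, with $R_0$ the nuclear radius. With this form, the hypotheses of (II) hold on helium, carbon or fluorine for every WIMP mass and every threshold above 1.5 keV. An efficiency that rises with energy can be absorbed in $F^2$.

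Our upper bounds use a standard device for testing composite hypotheses \cite{gjn}. Suppose a function $T$ of one event satisfies
\be
\sup E_0\,e^{T}\;\cdot\;\sup E_1\,e^{-T}\le e^{-\gamma},
\label{det}
\ee
where the suprema run over the null and the alternative. Shift $T$ by a constant so that each factor is at most $e^{-\gamma/2}$, and let $S$ be the sum of $T$ over the events. Reject isotropy with probability $e^S/2$ if $S<0$, and $1-e^{-S}/2$ otherwise (compare Ref.~\cite{rm}). The rejection probability never exceeds $e^S/2$, and its complement never exceeds $e^{-S}/2$. Both errors are therefore at most $e^{-N\gamma/2}/2$, so
\be
N\ge{2\over\gamma}\ln{1\over2\alpha}\quad\hbox{suffices}.
\label{finite}
\ee

If also $\tau=\sup|T|\to0$ and $\gamma\to0$, then rejecting for $S>0$ does better:
\be
N=[1+o(1)]\,z^2/\gamma\quad\hbox{suffices}.
\label{asym}
\ee
To see this, let $T$ have mean $m$ and variance $\sigma_T^2$ under some null distribution. Expanding $\ln E_0e^T\le-\gamma/2$ gives
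$$-m\ge\gamma/2+[1-O(\tau)]\,\sigma_T^2/2\ge[1-O(\tau)]\,\sigma_T\sqrt\gamma .$$
Hold $N\gamma$ near a positive constant. If $N\sigma_T^2\ge\tau$, the Berry--Esseen theorem bounds the error by $\Phi(-\sqrt{N\gamma})+O(\sqrt\tau)$. Otherwise Chebyshev's inequality bounds it by $4\tau/(N\gamma)^2$. Both estimates are uniform, and the same argument applies to $-T$ under the alternative.

Our lower bounds compare one halo with one background. Let $\rho=\int\sqrt{P_0P_1}$ be the Hellinger affinity of the two single-event densities. The affinity of $N$ events is $\rho^N$, and it cannot decrease when the data are reduced to a decision. Hence any successful test has
\be
\rho^{2N}\le4\alpha(1-\alpha),\qquad\hbox{so that}\qquad N\ge1.66/(-\ln\rho^2).
\label{hell}
\ee
We also use local asymptotic normality \cite{vdv}. Suppose $\sqrt{P_v}$ is differentiable in $L^2$ at $v=0$, with Fisher information $I$. If $Nv^2$ converges, the least sum of errors in testing $P_0$ against $P_v$ is $2\Phi(-\sqrt{Nv^2I}/2)+o(1)$. When $P_0$ is a background and $P_v$ an allowed alternative, this gives
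\be
N_*\ge[1-o(1)]\,4z^2/Iv^2 .
\label{lan}
\ee

We next construct a statistic from which the halo drops out. Choose a positive nonincreasing function $\psi$ and a constant $0<\kappa\le\infty$. For each event compute $y=w-s$, and form
\be
\bar\psi(y,\n)={\langle k(y+s)\,\psi(y+s)\rangle_t\over\langle k(y+s)\rangle_t},\qquad
G={\bar\psi(y,\n)\over\psi(w)}\,e^{-\kappa H},\qquad K(w,t)=\langle G\rangle_n .
\label{G}
\ee
The time averages are taken at fixed $y$ and $\n$. Thus $\bar\psi$ is the mean of $\psi(w')$ over the values $w'=y+r\cos\phi$ that the same WIMP velocity and recoil direction would give during the year. Note that $|w'-w|\le2v$.

Signal events have $H=0$. By Eq.~(\ref{rate}), their conditional distribution in $t$ at fixed $(y,\n)$ is proportional to $k(y+s)$, whatever the halo. Therefore
\be
E_{\rm signal}\,[1/G]=1\quad\hbox{for every halo},\qquad E_0\,[G\mid w,t]=K(w,t).
\label{key}
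\ee
The problem is reduced to making $K$ uniformly smaller than one.

We shall use one comparison. If $k/\tilde k$ is nondecreasing, then replacing $k$ by $\tilde k$ can only increase $\bar\psi$. This holds because a nondecreasing and a nonincreasing function of $w'$ have nonpositive covariance. In particular, we may ignore the threshold when bounding $K$ from above.

We now prove the upper bound in (I). The function $p=p_\ell$ obeys the Riccati equation
\be
(k_0p)'=k_0(\ell+p^2),\qquad p(a)=0,
\label{ric}
\ee
so it is positive for $w>a$. It is also increasing. Indeed $p'(a)=\ell>0$ and
$$p''=[2p-(\ln k_0)']\,p'-(\ln k_0)''\,p,$$
and the last term is nonnegative by log-concavity.

Fix $\ell<\lambda$ for which the bracket in Eq.~(\ref{Lambda}) is positive. This is so for small $\ell$, since $p_\ell=O(\ell)$. Take a small $\delta>0$, and solve the Riccati equation on $[a-\delta,L+\delta]$ starting from $p(a-\delta)=0$. Continue $p$ smoothly to larger $w$, so that it is nonnegative, vanishes eventually, and has maximum $p_*\le p(L+\delta)+\delta$. As $\delta\to0$, we have $p(a)\to0$ and $p_*\to p_\ell(L)$. In Eq.~(\ref{G}) take $\psi=\exp(-\int p\,dw)$ and $\kappa=(v/L)^{3/2}$.

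With $k$ replaced by $k_0$, Taylor expansion gives
$$\bar\psi=\psi(y)+{r^2\over4}\left(\psi''+{2k_0'\over k_0}\psi'\right)+O(v^3).$$
Averaging over $\n$ with $y=w-s$ and using Eq.~(\ref{mom}), we find for the true $k$
\be
{\langle\bar\psi\rangle_n\over\psi}\le1+{v^2\over3}\,{(k_0\psi')'\over k_0\psi}+O(v^3),
\ee
uniformly in $w>a$. For $w\le L+\delta$ the right side is $1-\ell v^2/3+O(v^3)$. For $w>L+\delta$ it is $1+O(v^2)$. But there $U$ is bounded away from zero for small $v$, so the factor $e^{-\kappa H}$ lowers $K$ by an amount of order $\kappa\gg v^2$. Hence
\be
\sup K\le1-\ell v^2/3+O(v^3).
\label{Kb}
\ee

Let $T=\ln(G/K)$, which is uniformly $O(v)$. By Eq.~(\ref{key}), $E_0e^T=1$, while signal events have $Ee^{-T}\le\sup K$. Background events at given $(w,t)$ have
$$Ee^{-T}=\langle G\rangle_n\langle1/G\rangle_n=1+{\rm Var}_n(\ln G)+O(v^3).$$
For $w>a+2v$ the threshold plays no role, and $\ln G=p(w)s+O(v^{3/2})$. The variance is then at most $p_*^2v^2/3+o(v^2)$. For $w\le a+2v$ we have $|\ln G|\le2v\,p(a+4v)+\kappa$, which gives the same bound once $\delta$ is small. Thus Eq.~(\ref{det}) holds with
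$$\gamma={v^2\over3}\left[\eta\ell-(1-\eta)p_*^2\right]+o(v^2).$$
We apply Eq.~(\ref{asym}), let $\delta\to0$, and optimize over $\ell$. This proves that $N_*$ is asymptotically at most the right side of Eq.~(\ref{main}).

To show that no test does better, consider halos that are isotropic in the frame of the Sun. A spherical shell of radius $x\le L$ is bound, and has $y$ uniform on $[-x,x]$. By superposing shells we obtain $g_\n=g$ for any even density $g$ that is nonincreasing in $|y|$ and vanishes beyond $L$. At $v=0$ the signal from such a halo is itself a background, so Eq.~(\ref{lan}) applies.

For $\eta=1$, take $g\propto\psi^2$ on $[a,L]$, where $\psi$ is the ground state of Eq.~(\ref{sl}), and take $g$ constant for $|y|<a$. The square root of the event density is proportional to $\sqrt{k(w)}\,\psi(w-s)$. It is differentiable in $L^2$ because $\psi$, extended by zero, is Lipschitz. Then
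$$I={4\over3}\,{\int k\psi'^2dw\over\int k\psi^2dw}={4\lambda\over3},$$
as required.

For $\eta<1$, the supremum in Eq.~(\ref{Lambda}) is attained at an interior point $\ell$, since $p_\ell(L)\to\infty$ as $\ell\to\lambda$. Normalize $\psi=\psi_\ell$ by $\int_a^Lk\psi^2dw=1$, and write $P=p_\ell(L)$ and $J=k(L)\psi(L)^2$. Integration by parts gives $\int_a^Lk\psi'^2dw=\ell-JP$. Differentiating Eq.~(\ref{ric}) with respect to $\ell$ gives $(k_0\psi^2\partial_\ell p)'=k_0\psi^2$, so $\partial_\ell P=1/J$. Stationarity of Eq.~(\ref{Lambda}) therefore means that $\eta J=2(1-\eta)P$.

Take $g=\psi^2$ as before, but let it fall linearly to zero on $[L-\delta,L]$, and rescale it so that $\int kg\,dw=1$. Hide this edge under a steady background whose spectrum $b(w)$ is uniform on $[L-\delta,L+\delta^2]$. For small $v$ the event density is bounded below on its support and Lipschitz in $v$, so its square root is again differentiable in $L^2$. The information is
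$$I={1\over3}\int{(\eta kg')^2\over\eta kg+(1-\eta)b}\,dw .$$
In the edge layer, $kg'\simeq-J/\delta$ and $b\simeq1/\delta$. Hence as $\delta\to0$,
\be
{3I\over4}\to\eta(\ell-JP)+{\eta^2J^2\over4(1-\eta)}=\eta\ell-(1-\eta)P^2=\Lambda .
\ee
Equation (\ref{lan}) completes the proof of (I). The appearance of a ground state as the least informative density is familiar in robust and minimax estimation \cite{huber}.

For $F=1$ and $a\to0$ we have $\psi_\ell=J_0(\sqrt\ell\,w)$, and
\be
\Lambda L^2=\sup_{0<\xi<j_0}\xi^2\left[\eta-(1-\eta){J_1(\xi)^2\over J_0(\xi)^2}\right],
\ee
where $j_0=2.405$ is the first zero of $J_0$. This equals $5.78$ for $\eta=1$ and $0.346$ for $\eta=1/2$. The leading term of Eq.~(\ref{main}) is then 140 events in the first case, and about 2350 events, half of them signal, in the second. Raising the threshold lowers $p_\ell(L)$, and so lowers these numbers.

Since $v/L=0.1$ is not very small, we turn to (II), which involves no expansion. Speeds are now in km/s. In Eq.~(\ref{G}) take $\kappa=\infty$ and
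\be
\psi(w)=\psi_\infty+(M^2-w^2)_+,\qquad M=400,\qquad\psi_\infty=62500,
\label{psi}
\ee
where $x_+=\max(x,0)$. We shall show that $K\le1-1/186$ everywhere. By Eq.~(\ref{key}), $T=\ln G$ then satisfies Eq.~(\ref{det}) with $\gamma=1/186$, and Eq.~(\ref{finite}) gives $N_*\le857$.

Since $w>a\ge2v$, all values $w'$ are positive. By the comparison above, we may replace $k$ by $w'e^{-\beta w'^2}$. Consider the weights $w'e^{-\beta'w'^2}$ for $0\le\beta'\le\beta$. The derivative of $\bar\psi$ with respect to $\beta'$ is $-{\rm Cov}(\psi,w'^2)$. Now $w'^2$ ranges over an interval of length $4yr$, and $\psi$ is 1-Lipschitz in $w'^2$, so this derivative is at most $4y^2r^2$. Removing the exponential therefore changes $\langle\bar\psi\rangle_n$ by at most $\beta\sigma^2$, where
\be
\sigma^2=4\langle y^2r^2\rangle_n={8\over3}v^2w^2+{16\over15}v^4=2400\,(w^2+360).
\ee

With the weight $w'$ alone, the means of $w'^2$ and $w'^4$ at fixed $\n$ are $y^2+3r^2/2$ and $y^4+5y^2r^2+15r^4/8$. Let ${\cal E}$ denote this mean followed by the average over $\n$. Equation (\ref{mom}) gives
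\be
{\cal E}w'^2=w^2+{4\over3}v^2=w^2+1200,\qquad
{\rm Var}\,w'^2={8\over3}v^2w^2+{34\over45}v^4\le\sigma^2 .
\label{drift}
\ee
Since $\bar\psi\ge\psi_\infty$, discarding the forbidden directions removes at least $\psi_\infty U$ from $\langle\bar\psi\rangle_n$. With $\Delta=M^2-w^2$, we obtain
\be
(1-K)\,\psi\ge\psi_\infty U-\beta\sigma^2-h,\qquad h={\cal E}(M^2-w'^2)_+-\Delta_+ .
\label{gap}
\ee
We must show that the right side is at least $\psi/186$.

For $60\le w\le340$, we have $w'\le M$ and hence $h=-1200$. It is enough that $1200-\beta\sigma^2\ge\psi/186$. Both sides are linear in $w^2$, so we check the end points. These give $1180>1177$ and $632>575$.

For $340\le w\le460$, Eq.~(\ref{U}) and $V_t\ge236$ give $U\ge(w-314)/472$. Any random variable $Y$ obeys
$$EY_+\le{1\over2}\left[EY+\sqrt{(EY)^2+{\rm Var}\,Y}\right],$$
and the right side increases with $EY$. Together with Eq.~(\ref{drift}), this yields $h\le(\sqrt{\Delta^2+\sigma^2}-|\Delta|)/2$.

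On $[340,400]$ we have $\sigma\le19620$, $\beta\sigma^2\le786$ and $\psi/186\le575$. It is therefore enough that
$$62500\,{w-314\over472}\ge{1\over2}\left(\sqrt{\Delta^2+19620^2}-\Delta\right)+1361 .$$
The right side is convex in $w$, being a convex decreasing function of the concave function $\Delta$. The end points give $3442>3432$ and $11387>11171$.

On $[400,460]$ it is enough that the same left side exceed $\sigma/2+\beta\sigma^2+337$, which is again convex. The end points give $11387>10933$ and $19332>12654$.

Finally, for $w>460$ all $w'$ exceed $M$, so $K=1-U<0.7$. This proves the upper bound in (II).

For the lower bound, let $F=1$ and $a=60$. Take $g\propto\psi^2$, where now $\psi=1$ for $|y|\le a$, $\psi=\cos[\pi(|y|-a)/480]$ for $a\le|y|\le L$, and $\psi=0$ beyond. Compare this halo with the steady background whose spectrum is proportional to $k(w)\langle\psi(w-s)\rangle_n^2$. Then
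\be
1-\rho^2={\int k\,{\rm Var}_n\psi(w-s)\,dw\over\int k\,\langle\psi(w-s)^2\rangle_n\,dw}.
\label{aff}
\ee
Let $s'$ be an independent copy of $s$, and $s_\theta=\theta s+(1-\theta)s'$. By the Cauchy--Schwarz inequality, the variance is at most
$${1\over2}E\left[(s-s')^2\int_0^1\psi'(w-s_\theta)^2\,d\theta\right].$$
Change variables to $y=w-s_\theta$ and use $k\le y+s_\theta$. The term in $s_\theta$ cancels by symmetry, so the numerator of Eq.~(\ref{aff}) is at most $(v^2/3)\int_a^Ly\psi'^2dy$.

For the denominator, $\int_a^\infty w\psi(w-s)^2dw\ge\int_a^L(y+s)\psi^2dy+as+s^2/2$, and the average of the right side over $s$ is at least $\int_a^Ly\psi^2dy$. Hence
\be
1-\rho^2\le300\left({\pi\over480}\right)^2{60+240\,(1/2+2/\pi^2)\over60+240\,(1/2-2/\pi^2)}<0.0224 ,
\ee
and Eq.~(\ref{hell}) gives $N_*\ge74$. This proves (II).

The tests above need the WIMP mass in order to convert energy to $w$. We now prove (III), which does not. Put $D_t^2=\ve^2-V_t^2$, and consider the dipole statistic
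\be
X=-\n\cdot{\bf b}(t),\qquad{\bf b}(t)=\e(t)+{v\,\V_t\over D_t^2}.
\ee
Its axis lies close to the Earth's orbital velocity, rather than to the velocity of the Sun.

Take a stream with laboratory velocity $\vc=\x-v\e(t)$ and speed $c$, and let $A=(1-a^3/c^3)_+$. Direct integration gives
\be
\int k(\vc\cdot\n)\,d\Omega=\pi c\left(1-{a^2\over c^2}\right)_+\le\pi cA,\qquad
\int k(\vc\cdot\n)\,\n\,d\Omega={2\pi\over3}A\,\vc .
\label{stream}
\ee
Over the year, $A$ is a nondecreasing function of $-\x\cdot\e(t)$, which has mean zero. Hence
$$\langle-A\,\vc\cdot\e\rangle_t=v\langle A\rangle_t+\langle-A\,\x\cdot\e\rangle_t\ge v\langle A\rangle_t .$$
The condition $|\vc+\V_t|\le\ve$ gives
$$1-{\vc\cdot\V_t\over D_t^2}\ge{1\over2}+{c^2\over2D_t^2}\ge{c\over D_t}.$$
Combining these, $\langle-A\,\vc\cdot{\bf b}\rangle_t\ge v\langle cA\rangle_t/\max_tD_t$. We insert this in Eq.~(\ref{stream}) and sum over streams. For every halo, mass and threshold,
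\be
E_{\rm signal}X\ge d\equiv{2v\over3\max_tD_t}.
\label{dip}
\ee

For a background, $X$ is uniform on $[-|{\bf b}|,|{\bf b}|]$ at fixed $t$. Let $B=\max_t|{\bf b}|$, and take $T=-\ln(1-\theta X)$ with $\theta=3\eta d/2B^2$. Then
$$E_1e^{-T}\le1-\theta\eta d,\qquad
E_0e^T\le{{\rm artanh}\,\theta B\over\theta B}\le1+{\theta^2B^2\over3(1-\theta^2B^2)}.$$
Our numerical values give $d\ge0.0402$, $1\le B\le1.021$ and $\theta B<0.061$. Equation (\ref{det}) therefore holds with $\gamma=0.747\,\eta^2d^2/B^2>0.001155\,\eta^2$, and Eq.~(\ref{finite}) shows that $4000/\eta^2$ events suffice. As $v\to0$ we have $\gamma\sim\eta^2v^2/3D^2$, and Eq.~(\ref{asym}) gives the stated leading term.

For the converse, set $a=0$ and put all the WIMPs on the escape sphere. In the direction $\hat\x$, their speed relative to the Sun is
$$x={D^2\over W+\V\cdot\hat\x},\qquad W=\sqrt{D^2+(\V\cdot\hat\x)^2}.$$
Give $\hat\x$ the density $(W+\V\cdot\hat\x)/4\pi\bar W$, where $\bar W$ is the spherical average of $W$. The flux is then isotropic at $v=0$.

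The rate in direction $\n$ is proportional to
$$E(\x\cdot\n+s)_+={D^2\over4\bar W}+s\left({1\over2}+{\V\cdot\n\over4\bar W}\right)+o(v).$$
In the presence of a steady background, the score is thus $-\eta\,(\e\cdot\n)(2\bar W+\V\cdot\n)/D^2$. We use $\langle(\V\cdot\e)^2\rangle_t=V^2/8$ and $\bar W^2\le D^2+V^2/3$ to find
\be
I={4\eta^2\over3D^4}\left(\bar W^2+{V^2\over16}\right)\le{4\eta^2\over3D^2}\left(1+{19V^2\over48D^2}\right).
\ee
Equation (\ref{lan}) completes the proof of (III).

The dipole test is easily adapted to a real detector. Suppose the errors in direction, including head--tail mistakes, are rotationally invariant and independent of energy, with mean cosine $\zeta>0$. Backgrounds remain isotropic, and the mean of $X$ is multiplied by $\zeta$. The guarantee in (III) then holds with $\eta$ replaced by $\eta\zeta$.

It is very costly to lose the sense of the recoil altogether. Take $F=1$ and $a=0$, and a shell of radius $L$ centered on the Sun's velocity. The rate is proportional to $(L+s)^2$, and becomes proportional to $1+s^2/L^2$ when $\n$ and $-\n$ are identified. The square root is $1/2$-Lipschitz on $[1,\infty)$. The affinity with a steady uniform background therefore obeys
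$$1-\rho^2\le{1\over4}{\rm Var}_n(s^2/L^2)={v^4\over45L^4}.$$
By Eq.~(\ref{hell}), a detector that records only axes and times needs more than $7\times10^5$ events for this halo, even without background.

Perhaps the most notable feature of these results is how little room the halo has. To avoid a steady anisotropy, its spectrum must fall to zero by $w=\ve-V$. The orbital motion shifts that spectrum by an amount that depends on direction, and Eq.~(\ref{sl}) gives the gentlest fall available. This is why measuring energies reduces the background-free requirement, at leading order, from about 2000 events to 140. The halos that saturate (I) co-rotate fully with the Sun and are not expected in the Galaxy. They do show that the 25 events of Ref.~\cite{chk}, although adequate for the models studied there, cannot be a halo-independent figure.

Some limitations remain. The leading-order entries in Table I are not guarantees at $v=30\kmps$, where for (II) we have located $N_*$ only between 74 and 860. Results (I) and (II) assume exact reconstruction and test one WIMP mass at a time. All three results concern elastic scattering on one nuclear species with the rate (\ref{rate}). Within this setting, a directional detector with sense recognition can distinguish WIMPs from an isotropic background with a number of events that is known before anything is learned about the halo.

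\begin{table}
\caption{Total number of events for a 95\% detection 95\% of the time, in the worst case over all bound halos and isotropic backgrounds. Entries are for $F=1$. The leading-order column has $a\to0$. In the first row, the upper bound holds under the hypotheses of (II) and the lower bound is for $a=60\kmps$. The last row has $a=0$.}
\begin{tabular}{lccc}
Data used (with times) & $\eta$ & Leading order in $v$ & Bounds at $v=30\kmps$\\
\tableline
Direction and energy & $1$ & $140$ & $74\le N_*\le860$\\
Direction and energy & $1/2$ & $2350$ & $N_*\le16000$\\
Direction only & any & $1960/\eta^2$ to $2170/\eta^2$ & $N_*\le4000/\eta^2$\\
Axis only & $1$ & --- & $N_*>7\times10^5$\\
\end{tabular}
\end{table}

\end{document}
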